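\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{center}
{\Large\bf Exact Bounds and Growth Laws\\[1ex] for the Coarsening of Driven Stripes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2ex}

\noindent{\bf Abstract:} Scaling arguments suggest that the stripes between driven, coalescing interfaces widen at the same rate as one isolated interface fluctuates. This relation is proved for a lattice model with an order-preserving contact rule. For fully driven dynamics, in any dimension and for every lateral size $L$ and time $t$, the mean square width of the stripe covering a given site lies between $1+3\sigma^2$ and $1+12\sigma^2$, where $\sigma^2$ is the variance of the position of an isolated interface. For single-step interfaces in two dimensions the average stripe width is shown to be of order $\max(t^{1/3},t^{1/2}L^{-1/4})$, uniformly in $t$ and $L$. Its late time amplitude is found exactly. Matching upper and lower bounds on the width of the covering stripe are also derived for partially biased and for unbiased dynamics.

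\medskip
\noindent{\bf PACS numbers:} 05.40.-a, 05.70.Ln, 05.70.Np, 02.50.Ey

\section{Introduction}

After a quench into an ordered phase, domains form on a small scale and then grow. One length $\ell(t)$ usually describes this growth, and for systems relaxing towards equilibrium its exponent follows from the symmetries and conservation laws \cite{Bray}. Less is known when the system is driven. The domains then tend to become stripes, and the growth law depends on how their boundaries move. Smooth boundaries perpendicular to the drive can lead to logarithmic growth \cite{KBEM}. The stripes of the driven lattice gas, which are parallel to the drive, have been studied by scaling arguments and simulations \cite{LKM}.

Evans, Kafri, Levine and Mukamel \cite{EKLM} introduced a class of striped systems with rough boundaries. It is characterized by three properties:
\begin{itemize}
\item The stripes lie across the drive and are separated by single-valued interfaces of lateral size $L$.
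\item All interfaces obey the same local growth rule.
\item Interfaces that meet merge locally, and eventually coalesce as a whole.
\end{itemize}
They argued that $\ell$ follows the roughness $W$ of an isolated interface at short times, and the wandering $\Delta h$ of its center of mass at long times. For Kardar-Parisi-Zhang (KPZ) interfaces in the plane this gives $\ell\sim t^{1/3}$ for $t\ll L^{3/2}$ and $\ell\sim t^{1/2}L^{-1/4}$ for $t\gg L^{3/2}$. Their simulations support both laws.

The two ingredients of this picture are by now well understood separately. Coalescing point particles on a line are exactly solvable \cite{DbA,Sniady}. So is a single KPZ interface, both on the line \cite{Johansson} and on a ring \cite{DEM,DL,BL,ACS}. We know of no proof, however, that the fluctuations of one extended interface set the coarsening scale of a stack of them. It is easy to see that stripes cannot be much wider than these fluctuations. The difficulty is the converse. Interfaces that come within reach of each other might travel as a loose bundle, touching in some places and leaving thin stripes in others. The solutions for particles do not address this possibility.

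In this paper we prove the converse for a model in the class above. For full drive the result holds in every dimension, at every size and time, and with explicit constants. It uses no scaling hypothesis. It therefore covers the crossover regime, and also the dimensions in which the KPZ exponents are unknown. In the plane we go on to prove both growth laws.

Our main tool is a correlation inequality for two neighboring interfaces. It is modeled on the conditional correlation inequalities for percolation of van den Berg and Kahn \cite{BK} and of van den Berg, H\"aggstr\"om and Kahn \cite{BHK}, from whom we take the idea of an induction driven by the four functions theorem. Our way of coupling the interfaces has been used by Lacoin and by Labb\'e and Lacoin to study mixing times of exclusion processes \cite{Lacoin,LL}.

Section 2 defines the model and states the results. The bounds valid in any dimension are derived in Section 3, and the growth laws in the plane in Section 4. Section 5 deals with partial and zero bias. The scope of the results is discussed in Section 6.

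\section{The order-preserving model}

The lattice is infinite along the drive direction $x$. The transverse coordinate $y$ runs over a periodic $d$-dimensional cubic lattice of side $L\ge4$, or over $\mathbb Z^d$ if $L=\infty$. The sites $z=(x,y)$ with a common $y$ form a row. Each site has a set $B(z)$ of sites immediately behind it, for which we consider two choices.
\begin{itemize}
\item Restricted solid on solid (RSOS) lattice: $x$ is an integer, and $B(x,y)$ consists of the sites $(x-1,y')$ with $y'$ equal or adjacent to $y$.
\item Single-step lattice ($L$ even or infinite): $x$ is an integer in even rows and a half-integer in odd rows, and $B(x,y)$ consists of the sites $(x-\frac12,y')$ with $y'$ adjacent to $y$.
\end{itemize}
Let $F(z)=\{z':z\in B(z')\}$ be the sites immediately in front of $z$. Each site carries a species $S_z\in\mathbb Z$, initially $S_{(x,y)}=\lceil x\rceil$. It is updated by two independent Poisson clocks of its own:
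\begin{equation}
S_z\to\max_{z'\in B(z)}S_{z'}\quad\mbox{at rate }1,\qquad
S_z\to\min_{z'\in F(z)}S_{z'}\quad\mbox{at rate }p ,
\label{rule}
\end{equation}
where $0\le p\le1$. The dynamics is fully driven for $p=0$ and unbiased for $p=1$.

These moves preserve the property $S_{z'}\le S_z$ for $z'\in B(z)$. The set $\{S\le k\}$ therefore has the form $\{x\le\eta^k_t(y)\}$, which defines the $k$th interface. We identify an interface $\eta$ with the set of sites behind it, so that $\cap$ and $\cup$ are the pointwise minimum and maximum. A forward move at $z$ acts on every interface by the same map $T_z$, which adds $z$ to $\eta$ if $B(z)\subseteq\eta$. A backward move removes $z$ if $\eta$ contains no site of $F(z)$. Each interface thus evolves exactly as if it were isolated. Two interfaces share their noise where they touch, and once they coincide everywhere they never separate. On the single-step lattice with $d=1$ the slopes of an interface form a half-filled exclusion process with hopping rates $1$ and $p$.

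On the RSOS lattice, (\ref{rule}) agrees with the rule of \cite{EKLM} whenever the neighborhood being updated contains at most two species. In particular an isolated interface has the same dynamics. When three or more species are present, the move is suppressed in \cite{EKLM}, which produces the arrested configurations reported there, whereas here it is carried out. All our results refer to (\ref{rule}).

We measure widths in the row $y=0$. As in \cite{EKLM}, the average width $\ell$ is the inverse density of unlike neighbors along $x$. We also consider the width $w$ of the stripe covering the origin, and put $\ell_2=\av{w^2}^{1/2}$. The isolated interface enters through its position $X=\eta^0_t(0)$, and we write
\[
m=\av X,\qquad \sigma^2=\av{(X-m)^2},\qquad 1/\Sigma=\max_uP(X=u).
\]
For finite $L$, let $h$ be the center of mass of the interface, $\Delta h$ the standard deviation of $h$, and $W^2$ the mean square deviation of the interface from $h$. On the RSOS lattice all rows are equivalent, and $\sigma^2=W^2+\Delta h^2$.

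The results are as follows. For $p=0$, on either lattice and for all $d$, $L$ and $t>0$,
\begin{equation}
1+3\sigma^2\le\ell_2^2\le1+12\sigma^2,\qquad\quad
\frac{\Sigma}{1+\ln\Sigma}\le\ell\le\Sigma .
\label{R1}
\end{equation}
The first pair of bounds fixes $\ell_2$ to within a factor of two, in terms of the two quantities $W$ and $\Delta h$ proposed in \cite{EKLM}. For any $p$ and $d$, and fixed finite $L$,
\begin{equation}
\lim_{t\to\infty}\ell/\Delta h=\sqrt\pi .
\label{R2}
\end{equation}

The remaining results concern the single-step lattice with $d=1$. Here $t\ge1$, and $c,C$ denote positive constants independent of $t$ and $L$, whose values may change from line to line. For $p=0$,
\begin{equation}
c\,s\le\ell\le\ell_2\le C s,\qquad s=\max\left(t^{1/3},\,t^{1/2}L^{-1/4}\right).
\label{R3}
\end{equation}
For $0<p<1$, with $a_+=\max(a,0)$,
\begin{equation}
1+3(\sigma-\gamma)_+^2\le\ell_2^2\le1+12\sigma^2,\qquad
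\gamma=\frac{\sqrt{p(1+p)}}{1-p}.
\label{R4}
\end{equation}
For $p=1$,
\begin{equation}
c\left(t^{1/4}+\sqrt{t/L}\right)\le\av w\le\ell_2\le C\left(t^{1/4}+\sqrt{t/L}\right).
\label{R5}
\end{equation}

\section{Scaling bounds in any dimension}

We begin with some identities that hold for every $p$. Put $X_k=\eta^k_t(0)$, so that species $k$ occupies the sites $X_{k-1}<x\le X_k$, and let $\delta=X_0-X_{-1}$. Write $f(u)=P(X=u)$ and $G(u)=P(X\ge u)$. By translation symmetry along $x$, the sequences $(X_{k+1})$ and $(X_k+1)$ have the same law. Hence $P(X_{-1}\ge u)=G(u+1)$, and
\begin{equation}
P(X_{-1}<u\le X_0)=f(u).
\label{cover}
\end{equation}

Let $U$ be the distance from the origin to the last site of its stripe. The same symmetry gives, for $0\le j<n$,
\[
P(w=n,\,U=j)=\sum_kP(X_k=j,\ X_k-X_{k-1}=n)=P(\delta=n).
\]
So $U$ is uniform on $\{0,\dots,w-1\}$ given $w$, and
\begin{equation}
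\frac1\ell=P(\delta>0)=\av{1/w},\qquad \av w=\av{\delta^2},\qquad \ell_2^2=\av{\delta^3},\qquad\av\delta=1 .
\label{moments}
\end{equation}
In particular $\ell\le\av w\le\ell_2$. We also obtain, for $r\ge0$,
\begin{equation}
P(U\ge r)=\av{(\delta-r)_+}=\sum_uP(X_{-1}<u,\ X_0\ge u+r),
\label{Utail}
\end{equation}
and
\begin{equation}
\av{U^2}=\tfrac16\av{(w-1)(2w-1)}\le\tfrac13(\ell_2^2-1).
\label{Usq}
\end{equation}

The upper bounds in (\ref{R1}) and (\ref{R4}) follow at once. Equation (\ref{cover}) gives $f(u)\le P(\delta>0)$, that is, $\ell\le\Sigma$. It also gives
\begin{equation}
\sigma^2=\Big\langle\sum_{X_{-1}<u\le X_0}(u-m)^2\Big\rangle
\ge\frac{\av{\delta^3-\delta}}{12}=\frac{\ell_2^2-1}{12},
\label{upper}
\end{equation}
because $n$ consecutive integers have variance $(n^2-1)/12$.

We now set $p=0$ and turn to the lower bounds. Define the hazard rate $\lambda(u)=f(u)/G(u)$. The inequality on which everything rests is
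\begin{equation}
P(X_{-1}<u,\ X_0\ge u+r)\ \ge\ \lambda(u)\,G(u+r),\qquad r\ge0 .
\label{key}
\end{equation}

To prove it we first replace the dynamics by a finite sequence of independent elementary steps. In each step a prescribed map $T_z$ is applied with some probability $\pi_1$, and nothing happens with probability $\pi_0=1-\pi_1$. Let $a(\eta)$ and $b(\eta)$ be the probabilities that an interface started from $\eta$ ends, in row $0$, at a position at least $u$ and at least $u+r$ respectively. Both are increasing in $\eta$. For $\eta'\subseteq\eta$, let $\Pi(\eta',\eta)$ be the probability that, under the same steps, $\eta'$ ends at or beyond $u$ and $\eta$ at or beyond $u+r$. We claim that, for all $u$ and all $r\ge0$,
\begin{align}
a(\eta)\,b(\zeta)&\le a(\eta\cap\zeta)\,b(\eta\cup\zeta)
&&\mbox{for all }\eta,\zeta,\label{A}\\
\Pi(\eta',\eta)\,a(\eta)&\le a(\eta')\,b(\eta)
&&\mbox{for }\eta'\subseteq\eta .\label{B}
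\end{align}
For the empty sequence these are evident inequalities between indicators. Assume them for a given sequence, and add a step $T=T_z$ at its beginning. This replaces $a(\eta)$ by $\sum_i\pi_i\,a(T^i\eta)$, where $i=0,1$ and $T^0$ is the identity, and similarly for $b$ and $\Pi$. The map $T$ is increasing. Since $z\in T\eta$ exactly when $B(z)\subseteq\eta$, it also satisfies
\[
T(\eta\cap\zeta)=T\eta\cap T\zeta .
\]

Consider (\ref{A}) first. If $z\in\zeta$, then $T$ fixes $\zeta$ and $\eta\cup\zeta$, while $T^i\eta\cap\zeta=T^i(\eta\cap\zeta)$ and $T^i\eta\cup\zeta=\eta\cup\zeta$. It suffices to apply (\ref{A}) to the pair $(T^i\eta,\zeta)$ and average over $i$. If $z\in\eta$, we use the pair $(\eta,T^i\zeta)$ in the same way. If $z$ lies in neither set, then
\[
T^i\eta\cap T^j\zeta=T^{\min(i,j)}(\eta\cap\zeta),\qquad
T^i\eta\cup T^j\zeta\subseteq T^{\max(i,j)}(\eta\cup\zeta).
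\]
The four functions theorem \cite{AD} on $\{0,1\}$ states that nonnegative numbers with $\alpha_i\beta_j\le\alpha'_{\min(i,j)}\beta'_{\max(i,j)}$ for all $i,j$ satisfy $\sum\alpha_i\sum\beta_j\le\sum\alpha'_i\sum\beta'_j$. We apply it to $\pi_ia(T^i\eta)$, $\pi_ib(T^i\zeta)$, $\pi_ia(T^i(\eta\cap\zeta))$ and $\pi_ib(T^i(\eta\cup\zeta))$. This gives (\ref{A}) for the longer sequence.

For (\ref{B}), write $a_i=a(T^i\eta)$, $a_i'=a(T^i\eta')$, $b_i=b(T^i\eta)$ and $\Pi_i=\Pi(T^i\eta',T^i\eta)$. We know that $\Pi_ia_i\le a_i'b_i$, and must show that
\begin{equation}
\Big(\sum\pi_i\Pi_i\Big)\Big(\sum\pi_ia_i\Big)\le\Big(\sum\pi_ia'_i\Big)\Big(\sum\pi_ib_i\Big).
\label{step}
\end{equation}
If $T\eta=\eta$, then $a_i$ and $b_i$ do not depend on $i$ and this is immediate. It is also immediate if $a_0=0$, since then $a_0'=b_0=\Pi_0=0$. Otherwise $z\notin\eta$, so that $T\eta'\cap\eta=\eta'$ and $T\eta'\cup\eta\subseteq T\eta$. Inequality (\ref{A}) with $r=0$ for the pair $(T\eta',\eta)$ gives $a_1'a_0\le a_0'a_1$. For the pair $(T\eta,\eta)$ it gives $a_1b_0\le a_0b_1$. After replacing $\Pi_i$ by its upper bound $a_i'b_i/a_i$, the right side of (\ref{step}) minus the left side equals
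\[
\frac{\pi_0\pi_1}{a_0a_1}\,(a_0'a_1-a_1'a_0)(a_0b_1-a_1b_0)\ge0 .
\]
This completes the induction.

Now take $\eta=\eta^0_0$ and $\eta'=\eta_0^{-1}$. Even for $L=\infty$, only finitely many sites affect the events in question, namely the initially uncovered sites from which a chain of forward steps leads to $(u+r,0)$. The continuous dynamics on these sites is the limit, as $n\to\infty$, of $n$ sweeps of elementary steps with $\pi_1=1-e^{-t/n}$. So (\ref{B}) becomes
\[
P(X_{-1}\ge u,\ X_0\ge u+r)\le G(u+1)\,G(u+r)/G(u),
\]
and subtracting this from $G(u+r)$ gives (\ref{key}).

We draw three consequences. First, insert (\ref{key}) in (\ref{Utail}) and use $\lambda\ge f$. If $X'$ is an independent copy of $X$, we find
\begin{equation}
P(U\ge r)\ge P(X-X'\ge r).
\label{dom}
\end{equation}
Thus $\av{U^2}\ge\av{(X-X')_+^2}=\sigma^2$, and (\ref{Usq}) gives $\ell_2^2\ge1+3\sigma^2$.

Second, for $r=1$ the left side of (\ref{key}) is at most $f(u+1)$, by (\ref{cover}). Hence
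\begin{equation}
\lambda(u)\le\lambda(u+1).
\label{ifr}
\end{equation}
In other words $G$ is log-concave.

Third, subtracting (\ref{key}) with $r=1$ from (\ref{cover}) gives $P(X_{-1}<u=X_0)\le f(u)\lambda(u)$. Summing over $u$,
\begin{equation}
1/\ell\le\av{\lambda(X)} .
\label{hazard}
\end{equation}
Now $\lambda(u)\le\min\{1,1/(\Sigma G(u))\}$, and $f(u)$ is the length of the interval $[G(u+1),G(u)]$. So
\[
\av{\lambda(X)}\le\int_0^1\min\{1,1/(\Sigma g)\}\,dg=\frac{1+\ln\Sigma}{\Sigma},
\]
which completes the proof of (\ref{R1}).

We finish this section with the late time limit (\ref{R2}), for finite $L$ and any $p$. The shape of an interface, meaning the interface up to integer translations along $x$, is a finite irreducible Markov chain. Let $\cL$ denote the generator of the interface dynamics. By the Perron-Frobenius theorem, $\cL\phi_\theta=E(\theta)\phi_\theta$ has a solution equal to $e^{\theta h}$ times a positive function of the shape. It is analytic near $\theta=0$, and we normalize it by $\phi_\theta(\eta^0_0)=1$. Expand
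\[
\ln\phi_\theta=\theta\chi+O(\theta^2),\qquad E(\theta)=v\theta+\tfrac12\kappa\theta^2+O(\theta^3).
\]
Both $\chi-h$ and the remainder in $\ln\phi_\theta$ depend only on the shape. At first order one gets $\cL\chi=v$, so $\chi(\eta_t)-vt$ is a martingale. At second order one finds that $\kappa$ is the stationary rate at which the squared jumps of $\chi$ accumulate. Therefore $\kappa>0$ and $\Delta h^2/t\to\kappa$.

Let $t_c$ be the time at which $\eta^0$ and $\eta^{-1}$ coalesce. Say that they are in contact if they touch in some row but are not identical. Up to translation there are finitely many contact states. From each of them the trailing interface catches up within unit time with positive probability. Hence, for an $L$-dependent constant $A$,
\begin{equation}
P(\mbox{contact at time }t)\le A\,P(t<t_c\le t+1),
\label{contact}
\end{equation}
and the mean total time spent in contact is finite.

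For small $\theta>0$ consider the bounded function $\Psi=\phi_{-\theta}(\eta^0)\phi_\theta(\eta^{-1})$, and put $\mu=E(\theta)+E(-\theta)\simeq\kappa\theta^2$. When the interfaces touch nowhere they use different clocks, so $(\cL-\mu)\Psi=0$. In a contact state, and after one move from it, $\Psi=1-\theta Y+O(\theta^2)$ with $Y=\chi(\eta^0)-\chi(\eta^{-1})$. Since $\cL Y=0$, we have $(\cL-\mu)\Psi=O(\theta^2)$ in contact. Finally $\Psi=e^{-\theta}$ initially and $\Psi=1+O(\theta^2)$ at $t_c$. Dynkin's formula gives $\av{e^{-\mu t_c}}=1-\theta+O(\theta^2)$, that is,
\[
\int_0^\infty e^{-\mu t}P(t_c>t)\,dt\simeq(\kappa\mu)^{-1/2}\qquad(\mu\to0).
\]
The Tauberian theorem for monotone functions \cite{Feller} yields $P(t_c>t)\simeq(\pi\kappa t)^{-1/2}$. The right side of (\ref{contact}) is then $o(t^{-1/2})$. It bounds the difference between $P(t_c>t)$ and $P(\delta>0)=1/\ell$, so (\ref{R2}) follows.

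\section{Growth laws in two dimensions}

Throughout this section the lattice is the single-step one, with $d=1$, $p=0$ and $t\ge1$. For finite $L$ the stationary shape is a uniformly chosen random walk bridge, and the velocity and diffusion constant are known \cite{DEM,DL}:
\begin{equation}
v=\frac{L}{4(L-1)},\qquad
\kappa=\frac{L}{4(L-1)(2L-1)}\binom{2L}{L}\binom{L}{L/2}^{-2}
\simeq\frac{\sqrt\pi}{16\sqrt L}.
\label{DEM}
\end{equation}
By (\ref{R2}), $\ell\simeq\sqrt{\pi\kappa t}$ at late times. If $t\to\infty$ first and then $L\to\infty$, this reads
\[
\ell\simeq\tfrac14\pi^{3/4}\,t^{1/2}L^{-1/4}.
\]

The uniform law (\ref{R3}) requires two estimates on the isolated interface. Write $\|Z\|=\av{Z^4}^{1/4}$ and $\Phi(u)=-\ln P(X\ge u)$. We shall show that
\begin{equation}
\|X-m\|\le Cs,\qquad\quad \Phi(m+Ks)\le CK^4\quad\mbox{for }K\ge1 .
\label{E}
\end{equation}
The first estimate and (\ref{upper}) give $\ell_2\le Cs$. For the other bound put $n=\lceil s\rceil$. By (\ref{ifr}) and the second estimate,
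\[
n\lambda(u)\le-\sum_{i=0}^{n-1}\ln\big(1-\lambda(u+i)\big)
=\ln\frac{G(u)}{G(u+n)}\le\Phi(u+n)\le C\Big(2+\frac{|u-m|}{s}\Big)^4 .
\]
Averaging over $u=X$ and using (\ref{hazard}) gives $1/\ell\le C/s$. It thus remains to prove (\ref{E}).

We use the standard mapping to last passage percolation. Give each site the time it waits to be covered once the sites behind it are covered. These weights are independent unit exponentials. Then $X\ge n$ exactly when $H_n\le t$, where $H_n$ is the largest total weight of a path of $2n$ sites running from $(n,0)$ back to the level $x=\frac12$. For $L=\infty$, let $H_n^*$ be the same maximum for paths of $2n-1$ sites, so that $H_n$ lies stochastically between $H_n^*$ and $H^*_{n+1}$. We need three published results for $L=\infty$, valid for all large $n$.
\begin{itemize}
\item[(a)] $P(H_n^*\ge4n+\xi n^{1/3})\le Ce^{-c\xi^{3/2}}$ for $0\le\xi\le n^{2/3}$. This is Theorem 2 of \cite{LR} combined with Proposition 1.3 of \cite{BGHK}.
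\item[(b)] $P(H_n^*\le4n-\xi n^{1/3})\ge e^{-C\xi^3}$ for $1<\xi<n^{2/3}$. This is Theorem 1.2 of \cite{BGHK}.
\item[(c)] The heaviest path from $(n,0)$ to $(1,0)$ has weight above $4n$ with probability bounded away from zero \cite{Johansson}. It stays in the strip $|y|\le An^{2/3}$ with a probability that tends to one as $A\to\infty$, uniformly in $n$ \cite{BSS,BGZ}.
\end{itemize}

From these we obtain, for all $K,\xi\ge0$,
\begin{equation}
P(X<t/4-Kt^{1/3})\le Ce^{-cK^{3/2}},\qquad
\Phi(t/4+\xi)\le C(1+\xi^3/t).
\label{tails}
\end{equation}
Take $L=\infty$ first. For $K\le ct^{2/3}$ the first bound is (a). It extends to all $K$, with adjusted constants, because $X\ge0$. For large $t$ and $\xi\le t/100$ the second bound is (b). In the remaining cases put $n=\lceil t/4+\xi\rceil$, and require each of the $n(2n+1)$ relevant weights to be at most $t/(2n)$. Since $-\ln(1-e^{-a})\le1/a$, this gives $\Phi(n)\le6n^3/t$, which suffices.

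The bounds (\ref{tails}) carry over to finite $L$, because the interface on a ring is stochastically faster. This is a version of the usual comparison between a graph and its cover \cite{BS}. The ring corresponds to weights that are periodic in $y$. Replace one class of periodic copies at a time by independent weights. A path meets such a class at most once. Given all other weights, the event $H_n\le t$ therefore imposes a separate upper bound on each member of the class. Its probability is the minimum of the individual probabilities when the members are equal, and their product when they are independent. Each replacement can thus only decrease $P(H_n\le t)$.

For finite $L$ we also compare the flat interface $\eta_t=\eta^0_t$ with an interface $\zeta_t$ whose shape is stationary and which has $\zeta_0(0)=0$. For this comparison only, we drive both by one clock per row, which changes the law of neither. The update $\eta(y)\to\min\{\eta(y-1),\eta(y+1)\}+\frac12$ preserves order and commutes with translations along $x$. Hence $\max_y|\eta_t-\zeta_t|$ does not increase. The range $\rho(\zeta)=\max\zeta-\min\zeta$ of a random walk bridge satisfies $\|\rho(\zeta_t)\|\le C\sqrt L$.

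The function $\chi$ of Section 3 is increasing, because $\chi(\eta)-\chi(\eta')$ is the long time limit of the difference between the mean values of $h$ for the two initial states. Also $\chi(\eta_0^k)=k$. Enclosing $\zeta$ between two flat interfaces therefore gives $|\chi(\zeta)-\zeta(y)|\le\rho(\zeta)+1$. It follows that $N_t=\chi(\zeta_t)-\chi(\zeta_0)-vt$, which is a martingale with stationary increments, obeys
\begin{equation}
\av{N_t^2}=\kappa t,\qquad
\big\|\max_y|\eta_t(y)-vt-N_t|\,\big\|\le C\sqrt L .
\label{mart}
\end{equation}

Consider short times, $t\le L^{3/2}$, for which $s=t^{1/3}$. We first check that
\begin{equation}
P(X\le t/4+Cs)\ge c .
\label{notfast}
\end{equation}
For bounded $t$ this is clear, since $P(X=0)\ge e^{-t}$. For large $t$ take $n=\lfloor t/4\rfloor+1$. By (c) we can fix $A$ so that, with probability at least $c$, the strip $|y|\le An^{2/3}$ contains a path from $(n,0)$ to $(1,0)$ of weight above $t$. If $L>2An^{2/3}+1$, the strip fits into the ring, and $P(X<n)\ge c$. Otherwise $L$ is of order $t^{2/3}$. Then $vt-t/4$, $\sqrt{\kappa t}$ and $\sqrt L$ are all $O(s)$, and (\ref{notfast}) follows from (\ref{mart}) and Chebyshev's inequality.

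By (\ref{notfast}) and the first bound in (\ref{tails}), $X$ falls in an interval $|u-t/4|\le Cs$ with probability at least $c$. At some point of this interval $\lambda(u)\ge f(u)\ge c/s$. By (\ref{ifr}) the same lower bound on $\lambda$ holds at all larger $u$, so $G$ decays exponentially there on the scale $s$. With both tails controlled we have
\begin{equation}
\|X-t/4\|\le Ct^{1/3}\qquad(t\le L^{3/2}).
\label{short}
\end{equation}
This gives the first estimate in (\ref{E}). It also gives $m\le t/4+Cs$, so the second estimate follows from (\ref{tails}).

Consider now long times, $\tau=t/L^{3/2}\ge1$. Here $s=\sqrt{\tau L}$, and $\kappa t$ is of order $s^2$. Equations (\ref{mart}) and (\ref{short}) show that $\|N_{t'}\|\le C\sqrt L$ for $t'=L^{3/2}$. The same then holds for smaller $t'$, as $N$ is a martingale. Split $N_t$ into $\lceil\tau\rceil$ increments $D_i$ over equal time intervals. Burkholder's inequality \cite{Burkholder}, in the form $\|\sum D_i\|^2\le C\sum\|D_i\|^2$, gives $\|N_t\|\le Cs$. Together with (\ref{mart}) this proves the first estimate in (\ref{E}).

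The variable $N_t$ has mean zero, variance at least $cs^2$ and fourth moment at most $Cs^4$. H\"older's inequality gives $\av{(N_t)_+}=\frac12\av{|N_t|}\ge cs$, and the Paley-Zygmund inequality then gives $P(N_t\ge cs)\ge c$. The error in (\ref{mart}) is of order $s/\sqrt\tau$. So there are constants $\tau_0\ge1$ and $c_0>0$ such that
\[
P\big(\lfloor\min_y\eta_t(y)\rfloor\ge vt+c_0s\big)\ge c_0\qquad\mbox{for }\tau\ge\tau_0 .
\]
Divide the time into $J$ equal blocks, each of which has scale $s/\sqrt J$. After every block, lower the interface to the flat one at the level $\lfloor\min\eta\rfloor$. This can only decrease $X$, and it makes the blocks independent. Therefore
\begin{equation}
P\big(X\ge vt+c_0\sqrt J\,s\big)\ge c_0^J\qquad\mbox{if }J\le\tau/\tau_0 .
\label{blocks}
\end{equation}

By (\ref{mart}), $m\le vt+C\sqrt L\le vt+Cs$. Given $K\ge1$, we can thus choose $J\le CK^2$ with $vt+c_0\sqrt J\,s\ge m+Ks$. If $J\le\tau/\tau_0$, then (\ref{blocks}) gives $\Phi(m+Ks)\le CK^2$. If not, then $\tau\le CK^2$, and
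\[
m+Ks-t/4\le C\sqrt L\,(\tau+K\sqrt\tau)\le CKs .
\]
In this case (\ref{tails}) gives $\Phi(m+Ks)\le C(1+K^3s^3/t)=C(1+K^3\sqrt\tau)\le CK^4$. This proves (\ref{E}), and with it (\ref{R3}).

\section{Partially biased and unbiased dynamics}

We keep the single-step lattice with $d=1$ and allow backward moves. These do not commute with intersections, so the proof of (\ref{key}) no longer applies. We work at finite $L$. The estimates do not depend on $L$ and pass to $L=\infty$ at fixed $t$. An interface has a valley in row $y$ if both neighboring heights exceed $\eta(y)$, and a peak if both are smaller. A valley is raised at rate $1$, giving $\eta+e_y$, and a peak is lowered at rate $p$.

Take $0<p<1$ first. Let $\Gamma$ be an independent variable with $P(\Gamma=n)=(1-p)p^n$ for $n\ge0$, so that $\av{\Gamma^2}=\gamma^2$. Fix $u$, and let $g_t(\eta)$ be the probability that an interface started from $\eta$ is at or beyond $u+\Gamma$ in row $0$ at time $t$. For $\eta$ with a valley at $y$ define
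\[
\psi_t(y,\eta)=p^{-\eta(y)}\,\big[g_t(\eta+e_y)-g_t(\eta)\big]\ge0 .
\]
The weight $p^{-\eta(y)}$ is suggested by G\"artner's exponential transformation \cite{Gartner}. We claim that $\psi_t(y,\cdot)$ is increasing on the set of interfaces with a valley at $y$. This holds at $t=0$, where $\psi$ equals $(1-p)p^{1-u}$ if $y=0$ and $\eta(0)\ge u-1$, and vanishes otherwise.

The backward equation $\partial_tg=\cL g$ gives
\begin{equation}
\partial_t\psi(y,\eta)=\cL'\psi(y,\eta)-(1+p)\,\psi(y,\eta)
+\sqrt p\,\sum_\pm\psi(y\pm1,R_\pm\eta).
\label{psi}
\end{equation}
Here $\cL'$ contains the moves in all rows other than $y$ and $y\pm1$. The map $R_\pm$ shifts the valley by one row, replacing the heights in rows $y$ and $y\pm1$ by $\eta(y\pm2)$ and $\eta(y\pm2)-\frac12$. To verify (\ref{psi}), note that the moves in $\cL'$ are the same for $\eta$ and $\eta+e_y$, and that the moves in row $y$ give the second term. For row $y+1$ there are two cases.
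\begin{itemize}
\item If $\eta(y+2)=\eta(y)+1$, only $\eta+e_y=R_+\eta$ can move. It has a valley at height $\eta(y)+\frac12$, and the coefficient is $p^{1/2}$.
\item If $\eta(y+2)=\eta(y)$, only $\eta$ can move. It goes at rate $p$ to $R_+\eta$, which has a valley at height $\eta(y)-\frac12$. The coefficient is $p\cdot p^{-1/2}$.
\end{itemize}
Row $y-1$ is treated in the same way.

The semigroup of $\cL'$ preserves increasing functions, and the maps $R_\pm$ preserve order. Solving (\ref{psi}) by iteration in the last term therefore expresses $\psi_t$ as a sum of increasing functions. The remainder after $n$ iterations is at most $p^{-\eta(y)}(2t)^n/n!$, so the series converges to $\psi_t$ and the claim follows. It says that when two ordered interfaces make the same move, $g$ changes at least as much for the leading one as for the trailing one.

For $0\le t'\le t$ consider the bounded martingales
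\[
M_{t'}=g_{t-t'}(\eta^0_{t'})-g_{t-t'}(\eta^{-1}_{t'}),\qquad
M'_{t'}=P(X_0\ge u+r\mid\eta^0_{t'}).
\]
The second jumps only when $\eta^0$ moves, and then in the direction of the move. At such a time $M$ cannot jump in the opposite direction. This is clear if $\eta^0$ moves alone, and it follows from the claim if both interfaces move. The products of the jumps are thus nonnegative, and $\av{M_tM'_t}\ge M_0M'_0$. Explicitly,
\[
P(X_{-1}<u+\Gamma\le X_0,\ X_0\ge u+r)\ge P(X=u+\Gamma)\,G(u+r).
\]
Summing over $u$ and using (\ref{Utail}) gives the analogue of (\ref{dom}),
\[
P(U+\Gamma\ge r)\ge P(X-X'+\Gamma\ge r)\ge P(X-X'\ge r).
\]
By the triangle inequality $\av{U^2}^{1/2}+\gamma\ge\sigma$. With (\ref{Usq}) and (\ref{upper}) this proves (\ref{R4}).

At $p=1$ the constant $\gamma$ diverges, but the drift becomes linear: $\cL\eta(y)=\eta(y+1)+\eta(y-1)-2\eta(y)$. Let $q_t(y)$ be the heat kernel of this lattice Laplacian, and put
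\[
Q=\int_0^t\sum_yq_{t'}(y)^2\,dt'=\int_0^tq_{2t'}(0)\,dt' .
\]
Since $q_{2t}(0)$ is of order $(1+t)^{-1/2}+1/L$, the quantity $Q$ is of order $t^{1/2}+t/L$. The noises in different rows are orthogonal martingales, because no two rows jump together. Each height jumps by one unit at a rate of at most one, so its variance up to time $t$ is at most $Q$. Equation (\ref{upper}) then gives $\ell_2^2\le1+12Q$.

The gap $\eta^0-\eta^{-1}$ obeys the same linear equation and initially equals one in every row. Hence
\begin{equation}
\av w=\av{\delta^2}=1+\int_0^t\sum_yq_{t-t'}(y)^2\,\nu_{t'}(y)\,dt',
\label{EW}
\end{equation}
where $\nu_{t'}(y)$ is the mean rate at which the gap in row $y$ changes. Each change of species at a site alters the widths of two stripes. By translation symmetry, $\nu(y)$ is therefore twice the rate at which a given site of row $y$ changes species. A valley just behind the site allows such a change by a forward move, and a peak at the site allows one by a backward move. Using translation symmetry once more,
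\[
\nu_{t'}(y)\ge2\max_uP\big(\eta^0_{t'}(y)=u,\ \mbox{with a valley or a peak at }y\big).
\]

The slopes form a symmetric exclusion process started from the alternating state. Two neighboring occupation numbers have means that add up to one, and they are negatively correlated \cite{Liggett}. So they differ, producing a valley or a peak, with probability at least $\frac12$. The height lies within $2\sqrt Q$ of its mean with probability at least $\frac34$. Both events occur with probability at least $\frac14$, and this is shared among at most $4\sqrt Q+1$ values of $u$. Thus $\nu\ge1/(8\sqrt Q+2)$, and (\ref{EW}) gives $\av w\ge1+Q/(8\sqrt Q+2)$. This proves (\ref{R5}).

\section{Discussion}

We have shown that, in a model of coalescing interfaces, the coarsening scale is determined by the fluctuations of one interface. For full drive this is a pair of inequalities valid in all dimensions and at all times. The short and long time regimes of \cite{EKLM} appear as the two cases in which one term of $\sigma^2=W^2+\Delta h^2$ dominates. The loose bundles mentioned in the introduction are excluded by (\ref{key}), which forces the distance to the front of a stripe to be stochastically at least as large as the difference between two independent interfaces. In the plane this yields both KPZ growth laws and the crossover between them. The late time ratio $\ell/\Delta h$, which was found to be close to $2$ in the simulations of \cite{EKLM}, is exactly $\sqrt\pi$ for the present rule.

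The unit initial spacing is not essential for the laws obeyed by $\ell$. Suppose one keeps only the interfaces whose labels belong to a stationary random set of density $1/\ell_0$, chosen independently of the dynamics. Every boundary in a row carries at least one label, and its lowest label is kept with probability $1/\ell_0$. The new average width therefore lies between $\ell$ and $\ell_0\ell$.

Several questions remain open. The proofs use the fact that each interface evolves as if it were isolated. They do not cover the blocking rule simulated in \cite{EKLM}, under which interfaces in contact slow each other down. On the RSOS lattice and for $d\ge2$, (\ref{R1}) reduces coarsening to the fluctuations of one interface, but it does not supply the exponents of that problem. For $p>0$ our lower bounds concern the covering stripe, and the matching bound on $\ell$ is established only in the limit (\ref{R2}). Finally, it would be interesting to know whether $\ell/t^{1/3}$ converges for $L=\infty$, and to find the limit.

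\end{document}
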